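\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,geometry}
\title{Minimal Solutions and Spectral Multiplicity on Star-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\hC}{\widehat{C}}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We prove a two-sided inequality of Jitomirskaya--Last type for Jacobi matrices, bounded or not, on star-like graphs. It implies that almost everywhere the generalized eigenfunctions are exactly the solutions of minimal growth, where each half-line is truncated at its own length. This gives a formula for the spectral multiplicity, minimal supports for the singular and absolutely continuous parts, and the local dimensions of the spectral measure. We also extend a weak form of subordinacy theory to all graphs of linear growth. Two examples show the limits of the theory: the growth of subordinate solutions on balls does not determine the multiplicity, and the Gilbert--Pearson theorem fails on a half-line with one pendant vertex at each site.
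\end{abstract}

\section{Introduction}
This paper concerns the spectral information carried by solutions of the eigenvalue equation on a graph. Let $G$ be an infinite, connected, locally finite graph. A Jacobi matrix on $G$ acts by
\[
(J\varphi)(x)=\sum_{y\sim x}a_{xy}\varphi(y)+b_x\varphi(x),
\]
where $a_{xy}=a_{yx}\neq0$ and $b_x$ are real. The coefficients may be unbounded, but we assume that $J$ is essentially self-adjoint on the finitely supported functions. We write $P$ for its projection-valued spectral measure, $P_s$ and $P_{ac}$ for the parts of $P$ with respect to the Lebesgue measure $\lambda$, and $N_J$ for the multiplicity function. For $E\in\R$, let $\Sol(E)$ be the space of real functions, square summable or not, which satisfy
\begin{equation}\label{ev}
Ju=Eu.
\end{equation}
For $P$-almost every $E$, the eigenfunction expansion of $J$ singles out a subspace $\mathcal G(E)\subseteq\Sol(E)$ of dimension $N_J(E)$, the space of generalized eigenfunctions (see Section \ref{gef}). We would like to recognize this subspace from the growth of solutions.

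On a half-line this is done by the subordinacy theory of Gilbert and Pearson \cite{GP}, adapted to Jacobi matrices in \cite{KP}. Consider
\begin{equation}\label{hl}
a_nu(n+1)+a_{n-1}u(n-1)+b_nu(n)=Eu(n),\qquad n\geq1.
\end{equation}
For real $L\geq 1$ put $w_L(n)=\min\{1,\max\{0,L-n+1\}\}$ and
\[
\langle u,v\rangle_L=\sum_{n\geq1}w_L(n)u(n)v(n),\qquad \|u\|_L^2=\langle u,u\rangle_L .
\]
A non-zero solution $u$ of (\ref{hl}) is \emph{subordinate} if $\|u\|_L/\|v\|_L\to0$ as $L\to\infty$ for each solution $v$ independent of $u$. The singular spectral measure lives where the solution with $u(0)=0$ is subordinate, and the absolutely continuous one lives where no solution is. Jitomirskaya and Last \cite{JL1} made this quantitative by a two-sided estimate on the Weyl function. For the whole line, see \cite{G,JL2}.

The graph $G$ is \emph{star-like} if it consists of a finite set $C$ and $m\geq1$ disjoint half-lines $\ell_j=\{x_j(1),x_j(2),\ldots\}$, where the only edges meeting $\ell_j$ are $x_j(n-1)\sim x_j(n)$, $n\geq1$, and $x_j(0)\in C$. Let $S(E)$ be the space of those $u\in\Sol(E)$ which on each half-line are subordinate or zero. For bounded coefficients, Levi \cite{L} proved that $P_s$ is supported on $\{E:S(E)\neq\{0\}\}$, that $P_{ac}$ is supported where some half-line has no subordinate solution, and that
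\begin{equation}\label{levi}
N_J(E)\leq\dim S(E)\qquad\text{for $P_s$-almost every }E.
\end{equation}
He also showed that (\ref{levi}) can be strict at an eigenvalue. Levi and Malinovitch \cite{LM} proved that $\mathcal G(E)\subseteq S(E)$ for $P_s$-almost every $E$. For positive weights and $m\geq2$, they obtained the sharp bound $N_J\leq m-1$ on the singular continuous spectrum. For star graphs, and for couplings satisfying a generic condition, Simonov and Woracek \cite{SW1,SW2} computed the singular multiplicity from the spectral measures of the decoupled half-lines. These results do not say which solutions belong to $\mathcal G(E)$.

To answer this we truncate each half-line at a different length. Let $p,q$ be solutions of (\ref{hl}) on $\ell_j$ with $a_0(p(1)q(0)-p(0)q(1))=1$. For $\eps>0$ there is a unique $L=L_j(\eps)>1$ such that
\begin{equation}\label{length}
\|p\|_L^2\|q\|_L^2-\langle p,q\rangle_L^2=\eps^{-2},
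\end{equation}
and it does not depend on the choice of $p,q$. Define
\[
\|u\|_{E,\eps}^2=\sum_{x\in C}u(x)^2+\sum_{j=1}^m\|u\circ x_j\|_{L_j(\eps)}^2 .
\]
Let $\hC=C\cup\{x_1(1),\ldots,x_m(1)\}$, and let $|u|$ be the Euclidean norm of $u|_{\hC}$. A solution is determined by its values on $\hC$, and $d=\dim\Sol(E)\geq m$. Denote by $\kappa_1(\eps)^2\leq\cdots\leq\kappa_d(\eps)^2$ the eigenvalues of the form $\|u\|_{E,\eps}^2$ on $\Sol(E)$ relative to $|u|^2$. In particular,
\[
\kappa_1(\eps)=\min\{\|u\|_{E,\eps}:u\in\Sol(E),\ |u|=1\}.
\]
All of these quantities are computed from solutions at the single real energy $E$. Finally, let $\mu$ be the sum of the spectral measures of $\delta_x$, $x\in\hC$, which has the same null sets as $P$, and let $F_\mu(z)=\int(t-z)^{-1}d\mu(t)$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants, which may depend on $J$ and $E$.

\begin{theorem}\label{ineq_thm}
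Let $J$ be a Jacobi matrix on a star-like graph and let $E\in\R$. Uniformly in $0<\eps\leq1$ and in real $f\neq0$ supported on $\hC$,
\begin{equation}\label{main_ineq}
\eps\im\langle f,(J-E-i\eps)^{-1}f\rangle\asymp\max_{0\neq u\in\Sol(E)}\frac{\langle f,u\rangle^2}{\|u\|_{E,\eps}^2}+\eps^2\|f\|^2 .
\end{equation}
In particular,
\begin{equation}\label{trace_ineq}
\im F_\mu(E+i\eps)\asymp\frac1{\eps\,\kappa_1(\eps)^2}.
\end{equation}
\end{theorem}

On a half-line, the length scale (\ref{length}) appears in \cite{KKL,AJ}, and Reiffenstein \cite{R} proved a two-sided estimate for the imaginary part of the Weyl function of a $2\times2$ canonical system. We do not know of an earlier estimate like (\ref{main_ineq}) for $m\geq2$, even when $G=\mathbb Z$.

\begin{definition}
A solution $u\in\Sol(E)$ is \emph{minimal} if $\liminf_{\eps\to0}\|u\|_{E,\eps}/\kappa_1(\eps)<\infty$. The set of minimal solutions is denoted by $\mathcal M(E)$.
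\end{definition}

Our main result turns (\ref{levi}) into an equality which holds for every spectral type.

\begin{theorem}\label{main_thm}
Let $J$ be a Jacobi matrix on a star-like graph.
\begin{enumerate}
\item For $P$-almost every $E$,
\[
\mathcal G(E)=\mathcal M(E),\qquad\text{and so}\qquad N_J(E)=\dim\mathcal M(E).
\]
Moreover, as $\eps\to0$, the ratio $\kappa_k(\eps)/\kappa_1(\eps)$ stays bounded for $k\leq N_J(E)$ and tends to infinity for $N_J(E)<k\leq d$.
\item The sets
\[
\Sigma_s=\Big\{E:\lim_{\eps\to0}\eps\kappa_1(\eps)^2=0\Big\},\qquad
\Sigma_{ac}=\big\{E:\eps\kappa_1(\eps)^2\asymp1\text{ for }0<\eps\leq1\big\}
\]
are minimal supports of $P_s$ and $P_{ac}$. For $P_s$-almost every $E$ we have $\{0\}\neq\mathcal M(E)\subseteq S(E)$.
\item For $P$-almost every $E$,
\[
\liminf_{\eps\to0}\frac{\log\mu(E-\eps,E+\eps)}{\log\eps}=\liminf_{\eps\to0}\frac{2\log\kappa_1(\eps)}{\log(1/\eps)},
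\]
and the same holds with $\limsup$ on both sides.
\end{enumerate}
\end{theorem}

Here a support is minimal if each of its $P$-null Borel subsets is $\lambda$-null. The local dimensions in part 3 determine the Hausdorff and packing dimensions of $\mu$. Parts 1 and 2 contain the results of \cite{L} on the singular spectrum, and extend them to unbounded coefficients.

It is natural to ask what survives when the branches are thicker than half-lines. For block Jacobi matrices with invertible blocks, criteria for absolute continuity are given in \cite{OC,MS,WXZ}, and \cite{MS} describes the difficulties of a full extension. Let $B_L$ be the ball of integer radius $L$ around a fixed vertex, and let $\|u\|_{B_L}$ be the $\ell^2$ norm on it. We say that $G$ has \emph{linear growth} if its degrees are bounded and $|B_L|=O(L)$. Star-like graphs, strips, and their infinite connected subgraphs are examples.

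\begin{definition}
A function $u$ is \emph{mean bounded} if $\liminf_{L\to\infty}L^{-1}\|u\|_{B_L}^2<\infty$. A function $v$ is \emph{conjugate} to $u\in\Sol(E)$ if $(J-E)v$ is finitely supported and $\langle(J-E)v,u\rangle\neq0$. A non-zero $u\in\Sol(E)$ is \emph{weakly subordinate} if it is mean bounded and none of its conjugates is.
\end{definition}

On a half-line, $\langle(J-E)v,u\rangle$ is the Wronskian at infinity, up to sign. A weakly subordinate $u$ satisfies $\liminf_{L\to\infty}\|u\|_{B_L}/\|v\|_{B_L}=0$ for every conjugate $v$.

\begin{theorem}\label{lin_thm}
Let $J$ be a Jacobi matrix with bounded coefficients on a graph of linear growth.
\begin{enumerate}
\item For $P_s$-almost every $E$, every non-zero element of $\mathcal G(E)$ is weakly subordinate. For $\lambda$-almost every $E$, no solution is weakly subordinate.
\item For $\lambda$-almost every $E$, the mean bounded solutions form a linear space, whose dimension is the multiplicity of the absolutely continuous part of $J$ at $E$.
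\end{enumerate}
\end{theorem}

The proof builds on ideas of Last and Simon \cite{LS} and of Kiselev and Last \cite{KL}. For block Jacobi matrices with uniformly invertible blocks, a criterion related to part 2 is given in \cite{OC}, in terms of singular values of matrix solutions.

One might hope that the singular continuous multiplicity can be read off from the growth of subordinate solutions on balls. One might also hope that, in Theorem \ref{lin_thm}, the ratio $\|u\|_{B_L}/\|v\|_{B_L}$ tends to zero, as in \cite{GP}. Both statements are false. The \emph{comb} is the graph with vertices $n,n'$ ($n\geq1$) and edges $n\sim n+1$, $n\sim n'$. Outside a countable set of energies, the functions which satisfy (\ref{ev}) at all vertices other than $1$ form a two-dimensional space. Subordinacy is therefore defined exactly as on a half-line, using balls around $1$.

\begin{theorem}\label{ex_thm}
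\begin{enumerate}
\item Let $G$ consist of $m\geq3$ half-lines attached to one vertex. There is a compact set $A$ such that for each $r\in\{1,\ldots,m-1\}$ some bounded Jacobi matrix on $G$ has the following properties. For every $E\in A$, $\dim S(E)=m-1$, and $\|u\|_{B_L}^2\asymp L$ for all $u\in S(E)$ with $|u|=1$. The restriction of $J$ to $\ran P(A)\neq\{0\}$ is singular continuous of multiplicity $r$.
\item There are a bounded Jacobi matrix on the comb with purely singular spectrum, and a Borel set $A$ with $P(A)\neq0$, such that no subordinate solution exists for any $E\in A$.
\end{enumerate}
\end{theorem}

We do not obtain a formula for the singular multiplicity on general graphs of linear growth. There, Theorem \ref{lin_thm} only bounds it by the number of independent weakly subordinate solutions.

Section 2 collects background and proves the half-line estimate that we need. Theorems \ref{ineq_thm}, \ref{main_thm} and \ref{lin_thm} are proved in Sections 3, 4 and 5. Section 6 contains the two examples.

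\section{Preliminaries}
Functions are real-valued, except where resolvents appear. The letter $c$ denotes positive constants which may change from line to line.

\subsection{Borel Transforms}
For a finite real measure $\nu$, let $F_\nu(z)=\int(t-z)^{-1}d\nu(t)$. The following facts are standard; see \cite{Kac,JaL} and \cite[Chapter 11]{Sim}.

\begin{theorem}\label{borel_thm}
Let $\nu$ be a finite positive measure and let $h\in L^1(\nu)$ be real.
\begin{enumerate}
\item For $\lambda$-almost every $E$, the limit $F_{h\nu}(E+i0)$ exists, is finite, and has imaginary part $\pi\frac{d(h\nu)}{d\lambda}(E)$.
\item For $\nu_s$-almost every $E$, $\im F_\nu(E+i0)=\infty$.
\item For $\nu$-almost every $E$, $\im F_{h\nu}(E+i\eps)/\im F_\nu(E+i\eps)\to h(E)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

In particular, $\im F_\nu(E+i0)\in(0,\infty]$ for $\nu$-almost every $E$.

\subsection{Generalized Eigenfunctions and a Variational Formula}\label{gef}
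Let $\mu_{xy}(A)=\langle\delta_x,P(A)\delta_y\rangle$, and let $\mu$ be a finite measure with the same null sets as $P$. For $\mu$-almost every $E$, the kernel
\[
\Psi_E(x,y)=\frac{d\mu_{xy}}{d\mu}(E)
\]
is real, symmetric, non-zero and positive semi-definite, and its columns solve (\ref{ev}). The space $\mathcal G(E)$ is the linear span of these columns, and $N_J(E)=\dim\mathcal G(E)$; see \cite{Ber}.

For finitely supported $f$ and $v$, put
\begin{align*}
\Pi_\eps(f)&=\eps\im\langle f,(J-E-i\eps)^{-1}f\rangle=\big\langle f,(1+\eps^{-2}(J-E)^2)^{-1}f\big\rangle,\\
\mathcal T_\eps(v)&=\|v\|^2+\eps^{-2}\|(J-E)v\|^2 .
\end{align*}
Then
\begin{equation}\label{var}
\Pi_\eps(f)=\sup\left\{\frac{\langle f,v\rangle^2}{\mathcal T_\eps(v)}:v\neq0\text{ finitely supported}\right\}.
\end{equation}
Indeed, let $H=(1+\eps^{-2}(J-E)^2)^{1/2}$. Then $\mathcal T_\eps(v)=\|Hv\|^2$ and $\langle f,v\rangle=\langle H^{-1}f,Hv\rangle$, and the vectors $Hv$ are dense by essential self-adjointness.

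\subsection{The Half-Line Case}
Fix $E$ and one half-line of a star-like graph, and identify $x_j(n)$ with $n$. Let $p,q$ be as in (\ref{length}), and set
\[
K(n,k)=p(n)q(k)-q(n)p(k).
\]
This kernel does not depend on the choice of $p,q$, and $K(k+1,k)=1/a_k$. Suppose that $v$ is a function on $\{0,1,\ldots\}$ and $g(n)=((J-E)v)(n)$ for $n\geq1$. By variation of constants,
\begin{equation}\label{voc}
v(n)=u(n)+(Kg)(n),\qquad (Kg)(n)=\sum_{1\leq k<n}K(n,k)g(k),
\end{equation}
where $u$ is the solution of (\ref{hl}) which agrees with $v$ at $0$ and $1$.

Let $\Gamma(L)$ be the Gram matrix of $p,q$ for $\langle\cdot,\cdot\rangle_L$. If $k<n$ and $w_L(n)>0$, then $w_L(k)=1$. So the Cauchy--Binet formula gives
\begin{equation}\label{det}
\det\Gamma(L)=\sum_{1\leq k<n}w_L(n)K(n,k)^2 .
\end{equation}
This is continuous and strictly increasing for $L\geq1$, and vanishes at $L=1$. It is also unbounded. Otherwise $\tr\Gamma(L)$ would be bounded, since $\Gamma(L)\geq\Gamma(2)>0$ for $L\geq2$. Then $p$ and $q$, extended by zero outside $\ell_j$, would lie in the domain of $J^*$ and satisfy $\langle Jp,q\rangle-\langle p,Jq\rangle=1$, contrary to essential self-adjointness. Thus (\ref{length}) defines a decreasing bijection $\eps\mapsto L(\eps)$ from $(0,\infty)$ onto $(1,\infty)$.

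\begin{lemma}\label{hl_lemma}
Let $u$ solve (\ref{hl}) and let $L=L(\eps)$. Then
\[
\frac12\|u\|_L^2\leq\inf_v\sum_{n\geq1}\Big(v(n)^2+\eps^{-2}((J-E)v)(n)^2\Big)\leq5\|u\|_L^2,
\]
where $v$ ranges over the finitely supported functions which agree with $u$ at $0$ and $1$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the $\ell^2$ norm over $n\geq1$. By (\ref{det}) and the Cauchy--Schwarz inequality, $\|Kg\|_L\leq\eps^{-1}\|g\|$ for every $g$. So (\ref{voc}) gives $\|u\|_L\leq\|v\|+\eps^{-1}\|g\|$, and the lower bound follows.

For the upper bound, change $p,q$ by a matrix of determinant one so that $\Gamma(L)=\eps^{-1}I$. Write $u=\alpha p+\beta q$ and set
\[
h=\eps(\beta p-\alpha q),\qquad g=w_Lh,\qquad v=u+Kg.
\]
Then $\|g\|\leq\|h\|_L=\eps\|u\|_L$. The function $g$ vanishes beyond $\lceil L\rceil$, and $K(n,n)=0$. Hence for $n\geq\lceil L\rceil$,
\[
(Kg)(n)=p(n)\langle q,h\rangle_L-q(n)\langle p,h\rangle_L=-u(n).
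\]
Thus $v$ is supported on $n<L$, and $\|v\|=\|v\|_L\leq\|u\|_L+\eps^{-1}\|g\|\leq2\|u\|_L$. It follows that $\|v\|^2+\eps^{-2}\|g\|^2\leq5\|u\|_L^2$.
\end{proof}

\section{Proof of Theorem \ref{ineq_thm}}
Let $\mathcal U$ be the space of functions which satisfy (\ref{ev}) at every vertex outside $C$. Restriction to $\hC$ is a bijection from $\mathcal U$ onto $\R^{\hC}$, and we identify the two spaces. The subspace $\Sol(E)$ is cut out by $|C|$ linear equations, which shows that $d\geq m$. We regard $\Pi_\eps$, restricted to functions supported on $\hC$, as a positive definite matrix on $\R^{\hC}$. For $u\in\mathcal U$, set
\[
Q_\eps(u)=\|u\|_{E,\eps}^2+\eps^{-2}\|(J-E)u\|^2 .
\]
The next estimate has absolute constants.

\begin{prop}\label{key_prop}
For all $\eps>0$ and $u\in\mathcal U$,
\[
\tfrac12Q_\eps(u)\leq\langle u,\Pi_\eps^{-1}u\rangle_{\R^{\hC}}\leq5Q_\eps(u).
\]
\end{prop}

\begin{proof}
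Let $\widetilde Q(u)$ be the infimum of $\mathcal T_\eps(v)$ over the finitely supported $v$ which agree with $u$ on $\hC$. This is a positive definite quadratic form on $\R^{\hC}$. By (\ref{var}), $\Pi_\eps(f)=\sup_u\langle f,u\rangle^2/\widetilde Q(u)$ for $f\in\R^{\hC}$. Therefore the matrix of $\widetilde Q$ is $\Pi_\eps^{-1}$.

All neighbors of $C$ lie in $\hC$, so every admissible $v$ satisfies $v=u$ and $(J-E)v=(J-E)u$ on $C$. The contribution of $C$ to $\mathcal T_\eps(v)$ thus equals its contribution to $Q_\eps(u)$. The rest of the infimum splits into independent problems on the half-lines, to which Lemma \ref{hl_lemma} applies.
\end{proof}

It remains to pass from $\mathcal U$ to exact solutions.

\begin{proof}[Proof of Theorem \ref{ineq_thm}]
Let $0<\eps\leq1$. On each half-line, $\Gamma(L(\eps))$ has determinant $\eps^{-2}$, and its smaller eigenvalue is at least that of $\Gamma(L(1))>0$. Its larger eigenvalue is therefore at most $c\eps^{-2}$. Consequently,
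\begin{equation}\label{apriori}
\|u\|_{E,\eps}^2\leq Q_\eps(u)\leq c\eps^{-2}|u|^2,\qquad u\in\mathcal U.
\end{equation}
Denote the maximum in (\ref{main_ineq}) by $\Lambda_\eps(f)$. Proposition \ref{key_prop} gives
\begin{equation}\label{dual}
\frac15\max_{0\neq u\in\mathcal U}\frac{\langle f,u\rangle^2}{Q_\eps(u)}\leq\Pi_\eps(f)\leq2\max_{0\neq u\in\mathcal U}\frac{\langle f,u\rangle^2}{Q_\eps(u)} .
\end{equation}
Taking $u\in\Sol(E)$ yields $\Lambda_\eps(f)\leq5\Pi_\eps(f)$. Taking $u|_{\hC}=f$ and using (\ref{apriori}) yields $\eps^2\|f\|^2\leq c\,\Pi_\eps(f)$.

For the opposite inequality, fix a linear complement $\mathcal U'$ of $\Sol(E)$ in $\mathcal U$. Write $u\in\mathcal U$ as $u^0+u'$, with $u^0\in\Sol(E)$ and $u'\in\mathcal U'$. Since $J-E$ is injective on the finite-dimensional space $\mathcal U'$,
\[
|u'|\leq c\|(J-E)u'\|=c\|(J-E)u\|\leq c\eps Q_\eps(u)^{1/2}.
\]
By (\ref{apriori}), $\|u^0\|_{E,\eps}\leq\|u\|_{E,\eps}+c\eps^{-1}|u'|\leq cQ_\eps(u)^{1/2}$. Hence
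\[
|\langle f,u\rangle|\leq|\langle f,u^0\rangle|+\|f\|\,|u'|\leq c\big(\Lambda_\eps(f)^{1/2}+\eps\|f\|\big)Q_\eps(u)^{1/2},
\]
and (\ref{main_ineq}) follows from (\ref{dual}).

Let $u_1,\ldots,u_d$ be an orthonormal basis of $\Sol(E)\subseteq\R^{\hC}$ which diagonalizes $\|\cdot\|_{E,\eps}^2$, with $\|u_k\|_{E,\eps}=\kappa_k(\eps)$. Then $\Lambda_\eps$ is the quadratic form of the matrix
\begin{equation}\label{Lambda}
\Lambda_\eps=\sum_{k=1}^d\kappa_k(\eps)^{-2}u_ku_k^T .
\end{equation}
We have $\tr\Pi_\eps=\eps\im F_\mu(E+i\eps)$, and $\eps^2\leq c\kappa_1(\eps)^{-2}$ by (\ref{apriori}). Taking traces in (\ref{main_ineq}) now gives (\ref{trace_ineq}).
\end{proof}

\section{Proof of Theorem \ref{main_thm}}
By induction along the half-lines, each $\delta_x$ is a sum of polynomials in $J$ applied to the vectors $\delta_y$, $y\in\hC$. So $\mu=\sum_{y\in\hC}\mu_{yy}$ indeed has the same null sets as $P$. Let $\Omega=(\mu_{xy})_{x,y\in\hC}$, and let $\omega(E)=\frac{d\Omega}{d\mu}(E)$ be the corresponding block of $\Psi_E$.

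The value of a solution at any vertex is a fixed linear combination of its values on $\hC$. Applying this to the rows of $\Psi_E$, we see that $\mathcal G(E)$ is spanned by the columns indexed by $\hC$. Under our identification, therefore,
\[
\mathcal G(E)=\ran\omega(E),\qquad N_J(E)=\rank\omega(E).
\]
We now display the dependence on $E$, and write
\[
\Pi_\eps(E)=\int\frac{\eps^2\,d\Omega(t)}{(t-E)^2+\eps^2},\qquad\pi_\eps(E)=\tr\Pi_\eps(E).
\]
By Theorem \ref{borel_thm}, $\Pi_\eps/\pi_\eps\to\omega$ almost everywhere. This alone does not bound $\pi_\eps\Pi_\eps^{-1}$ on the range of $\omega$, because $\omega$ is degenerate. The next lemma gives such a bound along a sequence of scales.

\begin{lemma}\label{dyadic_lemma}
For $\mu$-almost every $E$,
\begin{equation}\label{dy1}
\liminf_{\eps\to0}\pi_\eps(E)\tr\big(\omega(E)\Pi_\eps(E)^{-1}\big)<\infty,
\end{equation}
and for all sufficiently small $\eps$,
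\begin{equation}\label{dy2}
\tfrac12\mu(E-\eps,E+\eps)\leq\pi_\eps(E)\leq c\log^2(1/\eps)\,\mu(E-\eps,E+\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps=2^{-k}$ and $I_i=[i\eps,(i+1)\eps)$. For $E$ in an interval $I=I_i$ with $\mu(I)>0$, define
\[
Y_k(E)=\mu(I)\tr\big(\omega(E)\Pi_\eps(E)^{-1}\big),\qquad Z_k(E)=\frac{\pi_\eps(E)}{\mu(I)} .
\]
Let $\Omega(I)^+$ be the inverse of $\Omega(I)$ on its range, extended by zero on its kernel. Since $\Pi_\eps(E)\geq\frac12\Omega(I)$, every $\xi\in\ran\Omega(I)$ satisfies
\[
\langle\xi,\Pi_\eps(E)^{-1}\xi\rangle=\sup_f\big(2\langle f,\xi\rangle-\langle f,\Pi_\eps(E)f\rangle\big)\leq2\langle\xi,\Omega(I)^+\xi\rangle .
\]
As $\Omega(I)=\int_I\omega\,d\mu$ and $\omega\geq0$, we have $\ran\omega(E)\subseteq\ran\Omega(I)$ for $\mu$-almost every $E\in I$. Hence
\[
\int_IY_k\,d\mu\leq2\mu(I)\tr\big(\Omega(I)\Omega(I)^+\big)\leq2|\hC|\,\mu(I).
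\]
Also, for $E\in I_i$ we have $\pi_\eps(E)\leq c\sum_j\mu(I_j)/(1+(i-j)^2)$ with an absolute constant. The same bound therefore holds for $\int_{I_i}Z_k\,d\mu$. Summing over $i$, we obtain
\[
\sup_k\int(Y_k+Z_k)\,d\mu<\infty .
\]
By Fatou's lemma, $\liminf_k(Y_k+Z_k)<\infty$ almost everywhere. Hence $\liminf_kY_kZ_k<\infty$, which gives (\ref{dy1}).

The first inequality in (\ref{dy2}) is clear. For the second, $\sum_kk^{-2}Z_k$ is integrable, so almost everywhere $Z_k\leq k^2$ for large $k$. If $2^{-k}<\eps\leq2^{1-k}$, then $\pi_\eps\leq4\pi_{2^{-k}}$, and the dyadic interval of length $2^{-k}$ containing $E$ lies in $(E-\eps,E+\eps)$. This proves (\ref{dy2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Fix $E$ at which Lemma \ref{dyadic_lemma} holds, $\Pi_\eps/\pi_\eps\to\omega$, and $\eps^2/\pi_\eps\to0$. By Theorem \ref{borel_thm}, $\mu$-almost every $E$ has these properties. Let $N=\rank\omega$, and recall from (\ref{trace_ineq}) that $\pi_\eps\asymp\kappa_1(\eps)^{-2}$.

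\emph{Part 1.} By (\ref{main_ineq}), the matrices $\Lambda_\eps/\pi_\eps$ are bounded, and each of their limit points $\Lambda_*$ as $\eps\to0$ satisfies $c^{-1}\omega\leq\Lambda_*\leq c\,\omega$. So the $N$ largest eigenvalues of $\Lambda_\eps/\pi_\eps$ stay away from zero, and the others tend to zero. By (\ref{Lambda}), this is the claim about $\kappa_k/\kappa_1$. Since $\ran\Lambda_*=\ran\omega$ for every limit point, it also follows that
\begin{equation}\label{conv}
\operatorname{span}\{u_1,\ldots,u_N\}\longrightarrow\mathcal G(E)\qquad\text{as }\eps\to0,
\end{equation}
in the sense of convergence of orthogonal projections in $\R^{\hC}$.

Let $u\in\mathcal M(E)$ and $f\in\ker\omega$. Along a sequence $\eps\to0$ on which $\|u\|_{E,\eps}/\kappa_1(\eps)$ is bounded,
\[
\langle f,u\rangle^2\leq\Lambda_\eps(f)\|u\|_{E,\eps}^2\leq c\,\frac{\Pi_\eps(f)}{\pi_\eps}\longrightarrow c\langle f,\omega f\rangle=0 .
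\]
Thus $u\in(\ker\omega)^\perp=\mathcal G(E)$.

Conversely, let $u\in\mathcal G(E)=\ran\omega$. Then $uu^T\leq c_u\omega$ for some $c_u<\infty$. Since $u$ is a solution, Proposition \ref{key_prop} gives
\[
\frac{\|u\|_{E,\eps}^2}{\kappa_1(\eps)^2}\leq c\,\pi_\eps\langle u,\Pi_\eps^{-1}u\rangle\leq c\,c_u\,\pi_\eps\tr(\omega\Pi_\eps^{-1}).
\]
By (\ref{dy1}), $u$ is minimal.

\emph{Part 2.} By (\ref{trace_ineq}), $\Sigma_s$ is the set where $\im F_\mu(E+i0)=\infty$, and $\Sigma_{ac}$ is the set where $\im F_\mu(E+i\eps)\asymp1$. By Theorem \ref{borel_thm}, the first set is $\lambda$-null and supports $\mu_s$. The second is $\mu_s$-null, and agrees with $\{d\mu/d\lambda>0\}$ up to a $\lambda$-null set. So both are minimal supports.

Now suppose that our fixed $E$ lies in $\Sigma_s$, and let $u\in\mathcal M(E)$. Let $u^\eps$ be the orthogonal projection of $u$ onto $\operatorname{span}\{u_1,\ldots,u_N\}$. By (\ref{conv}) and part 1,
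\[
u^\eps\to u,\qquad\eps\|u^\eps\|_{E,\eps}^2\leq\eps\kappa_N(\eps)^2|u|^2\to0 .
\]
Consider a half-line on which $u$ does not vanish identically, and choose the basis $p,q$ there with $p=u$. On this half-line $u^\eps=\alpha_\eps p+\beta_\eps q$, where $\alpha_\eps\to1$ and $\beta_\eps\to0$. Put $L=L(\eps)$ and $\rho=\|p\|_L/\|q\|_L$. By (\ref{length}), $\|p\|_L\|q\|_L\geq\eps^{-1}$, that is, $\|q\|_L^{-2}\leq\eps\rho$. Therefore
\[
|\alpha_\eps|\rho\leq\frac{\|u^\eps\|_L}{\|q\|_L}+|\beta_\eps|\leq\big(\eps\|u^\eps\|_{E,\eps}^2\big)^{1/2}\rho^{1/2}+|\beta_\eps|,
\]
which forces $\rho\to0$. Since $L(\eps)$ runs through all large values, $p$ is subordinate. Thus $\mathcal M(E)\subseteq S(E)$, and $\mathcal M(E)=\mathcal G(E)\neq\{0\}$.

\emph{Part 3.} This follows from (\ref{dy2}) and $\pi_\eps\asymp\kappa_1(\eps)^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{lin_thm}}
Here $\mu=\sum_i2^{-i}\mu_{x_ix_i}$, where $x_1,x_2,\ldots$ enumerate the vertices. Write $R_z=(J-z)^{-1}$.

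\begin{lemma}\label{cut_lemma}
There is $c>0$ such that for all $E$, all $L\geq1$ and all $f$ supported in $B_L$, the following hold with $z=E+i/L$.
\begin{enumerate}
\item If $u\in\Sol(E)$, then $\langle f,u\rangle^2\leq c\im\langle f,R_zf\rangle\,L^{-1}\|u\|_{B_{2L}}^2$.
\item If $(J-E)v=f$, then $\im\langle f,R_zf\rangle\leq cL^{-1}\|v\|_{B_{2L}}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps=1/L$ and $\chi(x)=\max\{0,1-\eps\dist(x,B_L)\}$. The degrees and the weights are bounded, so $\|[J,\chi]v\|\leq c\eps\|v\|_{B_{2L}}$ for every function $v$.

If $u\in\Sol(E)$, then $(J-E)\chi u=[J,\chi]u$, so $\mathcal T_\eps(\chi u)\leq c\|u\|_{B_{2L}}^2$. Since $\langle f,u\rangle=\langle f,\chi u\rangle$, the first claim follows from (\ref{var}).

If $(J-E)v=f$, then $f=\chi f=(J-E)\chi v-[J,\chi]v$. For finitely supported $\varphi$ this gives
\[
|\langle f,\varphi\rangle|\leq\|\chi v\|\,\|(J-E)\varphi\|+\|[J,\chi]v\|\,\|\varphi\|\leq c\eps\|v\|_{B_{2L}}\mathcal T_\eps(\varphi)^{1/2}.
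\]
The second claim again follows from (\ref{var}).
\end{proof}

\begin{lemma}\label{green_lemma}
For $\lambda$-almost every $E$ and every vertex $y$, there is a mean bounded $v$ with $(J-E)v=\delta_y$.
\end{lemma}

\begin{proof}
Let $P_y$ be the orthogonal projection onto $\delta_y$, and let $\widetilde R_z=(J-iP_y-z)^{-1}$ for $\im z>0$. Then
\[
\widetilde R_z\delta_y=\frac{R_z\delta_y}{1-iR_z(y,y)},\qquad\im\widetilde R_z=\widetilde R_z(P_y+\im z)\widetilde R_z^* .
\]
So $\im\widetilde R_z(x,x)\geq|\widetilde R_z(x,y)|^2$. The Herglotz function $\widetilde R_z(x,x)=-z^{-1}+O(z^{-2})$ is the Borel transform of a probability measure, so its imaginary part has integral $\pi$ over each horizontal line. By Theorem \ref{borel_thm} and Fatou's lemma,
\[
\int_\R\sum_{x\in B_L}\frac{|R_{E+i0}(x,y)|^2}{|1-iR_{E+i0}(y,y)|^2}\,dE\leq\pi|B_L|\leq cL .
\]
Applying Fatou's lemma once more, now in $L$, we see that $v=\re R_{E+i0}(\cdot,y)$ is mean bounded for almost every $E$. It satisfies $(J-E)v=\delta_y$.
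\end{proof}

\begin{proof}[Proof of Theorem \ref{lin_thm}]
\emph{Part 1.} We have $\int\sum_{x\in B_L}\Psi_E(x,x)\,d\mu(E)=|B_L|\leq cL$. By Fatou's lemma, $x\mapsto\Psi_E(x,x)^{1/2}$ is mean bounded for $\mu$-almost every $E$. Every $u\in\mathcal G(E)$ has the form $\Psi_Eg$ with $g$ finitely supported. For finitely supported $f$,
\begin{equation}\label{cs}
\langle f,u\rangle^2\leq\langle g,\Psi_Eg\rangle\langle f,\Psi_Ef\rangle .
\end{equation}
Taking $f=\delta_x$ shows that $u$ is mean bounded.

For $\mu_s$-almost every $E$, Theorem \ref{borel_thm} gives $\im F_\mu(E+i0)=\infty$ and $\im R_{E+i\eps}(x,y)/\im F_\mu(E+i\eps)\to\Psi_E(x,y)$ for all $x,y$. Let $v$ be conjugate to $u$ and let $f=(J-E)v$. By (\ref{cs}), $\langle f,\Psi_Ef\rangle>0$, so $\im\langle f,R_{E+i\eps}f\rangle\to\infty$. By Lemma \ref{cut_lemma}, $L^{-1}\|v\|_{B_{2L}}^2\to\infty$, so $v$ is not mean bounded. Thus every non-zero $u\in\mathcal G(E)$ is weakly subordinate.

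Next let $E$ be as in Lemma \ref{green_lemma}, and let $0\neq u\in\Sol(E)$. Choose $y$ with $u(y)\neq0$. The corresponding $v$ is a mean bounded conjugate of $u$, so $u$ is not weakly subordinate.

\emph{Part 2.} For $\lambda$-almost every $E$, the kernel
\[
\Phi_E(x,y)=\frac1\pi\im R_{E+i0}(x,y)=\frac{d\mu_{xy}}{d\lambda}(E)
\]
exists and is positive semi-definite, and its rank is the absolutely continuous multiplicity at $E$. Let $\mathcal H_E$ be its reproducing kernel Hilbert space. This consists of the functions $u$ for which there is $c_u<\infty$ with
\[
\langle f,u\rangle^2\leq c_u\langle f,\Phi_Ef\rangle\qquad\text{for all finitely supported }f,
\]
and $\dim\mathcal H_E=\rank\Phi_E$. By Lemma \ref{cut_lemma}, every mean bounded solution belongs to $\mathcal H_E$.

Conversely, let $u\in\mathcal H_E$. For $f=(J-E)\delta_x$ we have $\Pi_\eps(f)\leq\eps^2$, and so $\langle f,\Phi_Ef\rangle=0$. Hence $u\in\Sol(E)$. Moreover, $u(x)^2\leq c_u\Phi_E(x,x)$, and $\int\sum_{x\in B_L}\Phi_E(x,x)\,dE\leq cL$. By Fatou's lemma, for almost every $E$ all elements of $\mathcal H_E$ are mean bounded.
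\end{proof}

\section{Examples}
This section proves the two parts of Theorem \ref{ex_thm}.

\subsection{Growth on balls does not determine the multiplicity}
Let $\rho_1=1$ and $0<\rho_{k+1}\leq\rho_k/4$, and let $\sigma_1,\sigma_2,\ldots$ be independent and uniform on $\{0,1\}$. Let $\nu_1$ be the law of $\sum_k\sigma_{2k}\rho_{2k}$, and $\nu_2$ the law of $\sum_k\sigma_k\rho_k$. Both measures are continuous. The set $A=\supp\nu_1$ is contained in $\supp\nu_2$, and $\lambda(A)=\nu_2(A)=0$.

For $i=1,2$, let $J_i$ be the bounded half-line Jacobi matrix with spectral measure $\nu_i$. Let $p_i$ be its solution with $p_i(0)=0$ and $p_i(1)=1$. The values of $p_i$ are the orthonormal polynomials of $\nu_i$ at $E$, so for integer $M$,
\begin{equation}\label{chr}
\|p_i\|_M^2=\max\left\{\frac{f(E)^2}{\int f^2d\nu_i}:f\neq0\text{ a polynomial of degree less than }M\right\}.
\end{equation}

We choose the $\rho_k$ inductively. Suppose that $\rho_1,\ldots,\rho_n$ are given. Dropping all later terms replaces $\nu_i$ by a uniform measure on $M$ points, where $M=2^{\lfloor n/2\rfloor}$ for $i=1$ and $M=2^n$ for $i=2$. For this measure, and with $E$ one of its atoms, the maximum in (\ref{chr}) equals $M$. The maximum is a continuous function of $E$ and of the moments of order at most $2M-2$, as long as the moment matrix is invertible. The dropped terms add up to less than $2\rho_{n+1}$. So if $\rho_{n+1}$ is small enough, then regardless of later choices,
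\[
M/2\leq\|p_i\|_M^2\leq2M\qquad\text{for all }E\in\supp\nu_i,\quad i=1,2.
\]
For each $i$, $M$ runs through all powers of two. Hence $\|p_i\|_L^2\asymp L$ on $A$.

If $E\in A$ and $2\rho_{n+1}\leq\eps<2\rho_n$, then $\nu_i(E-\eps,E+\eps)\geq2^{-n}$, while $\eps\leq8\cdot4^{-n}$. So $\im F_{\nu_i}(E+i0)=\infty$ at every point of $A$. By the half-line theory \cite{KP,JL1}, this implies that $p_i$ is subordinate.

Now attach $r+1$ copies of $J_1$ and $m-r-1$ copies of $J_2$ to a vertex $o$, using edges of weight $1$, and put $b_o=0$. Let $E\in A$. Subordinate solutions on a half-line are unique up to a factor. So the elements of $S(E)$ are the functions which vanish at $o$ and equal $c_jp_1$ or $c_jp_2$ on $\ell_j$, with $\sum_jc_j=0$. Thus $\dim S(E)=m-1$, and $\|u\|_{B_L}^2\asymp L|u|^2$ on $S(E)$.

It remains to identify $\ran P(A)$. On $A$, as $z=E+i\eps$ tends to $E$,
\[
\langle\delta_o,(J-z)^{-1}\delta_o\rangle=-\big(z+(r+1)F_{\nu_1}(z)+(m-r-1)F_{\nu_2}(z)\big)^{-1}\longrightarrow0 .
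\]
Together with $\lambda(A)=0$ and Theorem \ref{borel_thm}, this gives $P(A)\delta_o=0$. So every $\varphi$ in the invariant subspace $\ran P(A)$ vanishes at $o$, and on this subspace $J$ coincides with the direct sum of the half-line operators. Since $\nu_2(A)=0$, $\varphi$ vanishes on the copies of $J_2$. Let $\varphi_1,\ldots,\varphi_{r+1}$ be its components on the copies of $J_1$. For all $n\geq0$,
\[
0=(J^{n+1}\varphi)(o)=\Big\langle\delta_1,J_1^n\sum_j\varphi_j\Big\rangle,
\]
and so $\sum_j\varphi_j=0$. Conversely, the functions supported on the copies of $J_1$ with $\sum_j\varphi_j=0$ form an invariant subspace. On it, $J$ is unitarily equivalent to $r$ copies of $J_1$, whose spectrum is $A$. This subspace is therefore $\ran P(A)$, which proves the first part of Theorem \ref{ex_thm}. \qed

\subsection{Failure of the Gilbert--Pearson theorem on the comb}
Give the edges $n\sim n+1$ and $n\sim n'$ the weights $a_n$ and $g_n$. Put the potential $e_n$ at $n'$, the potential $b$ at $1$, and zero potential elsewhere. For $E\notin\{e_n\}$, the equation away from the vertex $1$ reads
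\[
u(n')=\frac{g_n}{E-e_n}u(n)\quad(n\geq1),\qquad a_nu(n+1)+a_{n-1}u(n-1)+V_nu(n)=Eu(n)\quad(n\geq2).
\]
Here $V_n=g_n^2/(E-e_n)$. We also write $t_n=g_n^2/(E-e_n)^2$, so that $u(n')^2=t_nu(n)^2$. Let $u,v$ be the solutions with $(u(1),u(2))=(1,0)$ and $(v(1),v(2))=(0,1)$. They do not depend on $b$. The idea is to make $V_n$ negligible while $t_n$ is occasionally very large.

We define the coefficients on consecutive blocks $N_k<n\leq N_{k+1}$, starting from $N_1=1$, $g_1=1$, $e_1=0$. Suppose that they are defined up to $N=N_k$, and put $a_N=2^{-k}$. For small $\gamma>0$, let
\[
N'=\lceil N\exp(\gamma^{-3/4})\rceil,\qquad a_n=1\quad(N<n<N'),\qquad g_n^2=\gamma/n\quad(N<n\leq N').
\]
Choose $e_n$, $N<n\leq N'$, independently and uniformly in $[-2,2]$.

\begin{lemma}\label{comb_lemma}
Let $E=2\cos\theta\in(-1,1)\setminus\{e_1,\ldots,e_N\}$, with $\theta/\pi$ irrational. With probability tending to $1$ as $\gamma\to0$, there are $n_1,n_2\in(N,N')$ such that
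\[
\|u\|_{B_{n_1}}\geq\tfrac k2\|v\|_{B_{n_1}},\qquad\|v\|_{B_{n_2}}\geq\tfrac k2\|u\|_{B_{n_2}} .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $E$, $k$ and the earlier blocks, but not on $\gamma$. Let $u_0,v_0$ be the continuations of $u,v$ obtained by setting $V_n=0$ and $a_n=1$ for all $n>N$.

\emph{Step 1: $u-u_0$ and $v-v_0$ tend to zero in probability, uniformly on $N<n\leq N'$.} Let
\[
T=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad X_n=T^{N-n}\begin{pmatrix}1&0\\0&0\end{pmatrix}T^{n-N-1}.
\]
All powers of $T$ are uniformly bounded, and hence so are the $X_n$. For $N\leq n<N'$, the transfer matrix which takes $(u(N+1),a_Nu(N))$ to $(u(n+1),a_nu(n))$ is $T^{n-N}Y_n$, where
\[
Y_N=I,\qquad Y_n=(I-V_nX_n)Y_{n-1}.
\]
It suffices to show that $\max_n\|Y_n-I\|\to0$ in probability. Put $\tau=\sum_{N<n\leq N'}g_n^2=O(\gamma^{1/4})$ and $\widetilde V_n=V_n1_{\{|V_n|\leq1\}}$. Direct integration gives
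\[
\mathbb P(|V_n|>1)\leq g_n^2,\qquad|\mathbb E\widetilde V_n|=\frac{g_n^2}4\left|\log\frac{2+E}{2-E}\right|\leq g_n^2,\qquad\mathbb E\widetilde V_n^2\leq g_n^2 .
\]
Outside an event of probability at most $\tau$, $Y_n$ therefore equals the product $\widetilde Y_n$ formed with $\widetilde V_n$. In the Hilbert--Schmidt norm, independence gives $\mathbb E\|\widetilde Y_n\|^2\leq(1+cg_n^2)\mathbb E\|\widetilde Y_{n-1}\|^2$, so $\mathbb E\|\widetilde Y_n\|^2\leq c$. Now write
\[
I-\widetilde Y_n=\sum_{N<i\leq n}(\widetilde V_i-\mathbb E\widetilde V_i)X_i\widetilde Y_{i-1}+\sum_{N<i\leq n}(\mathbb E\widetilde V_i)X_i\widetilde Y_{i-1}.
\]
The first sum is a martingale with second moment at most $c\tau$. By Doob's inequality, $\mathbb E\max_n\|\widetilde Y_n-I\|\leq c(\sqrt\tau+\tau)\to0$.

\emph{Step 2: a large value of $t_n$ near a zero of $v$ suffices.} For $n>N$, $u_0$ and $v_0$ are independent linear combinations of $\cos n\theta$ and $\sin n\theta$. By equidistribution, there is $\eta>0$ such that
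\[
\mathcal N=\{n>N:|u_0(n)|\geq2\eta,\ |v_0(n)|\leq\eta/(2k)\}
\]
has positive density. By Step 1, with probability tending to $1$ we have $|v|\leq c$ on $(N,N']$, and $|u|\geq\eta$ and $|v|\leq\eta/k$ on $\mathcal N\cap(N,N']$. On this event, suppose that $n\in\mathcal N\cap(N,N')$ satisfies
\begin{equation}\label{hit}
t_n\geq sn\qquad\text{and}\qquad\sum_{N<i<n}t_i\leq n .
\end{equation}
Then $\|u\|_{B_n}^2\geq t_n\eta^2$ and $\|v\|_{B_n}^2\leq c_1n+t_n\eta^2/k^2$, where $c_1$ does not depend on $s$ or $\gamma$. Fix $s\geq1$ with $s\eta^2/k^2\geq c_1$. Then $\|v\|_{B_n}^2\leq2k^{-2}\|u\|_{B_n}^2$, so we may take $n_1=n$.

\emph{Step 3: such an $n$ exists.} We have $\mathbb P(t_i\geq x)\leq\frac12\sqrt{\gamma/(ix)}$ for all $x>0$, with equality for $x\geq1$. In particular, $\mathbb P(t_n\geq sn)=\sqrt{\gamma/s}/(2n)$. Since $\mathcal N$ has positive density, the sum of these probabilities over $\mathcal N\cap(N,N')$ is at least $c\gamma^{1/2}\gamma^{-3/4}$, which tends to infinity. By independence, some $n\in\mathcal N\cap(N,N')$ satisfies the first condition in (\ref{hit}), with probability tending to $1$. Next,
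\[
\mathbb P\Big(\sum_{N<i<n}t_i>n\Big)\leq\sum_{N<i<n}\mathbb E\min\{1,t_i/n\}\leq\sum_{i<n}\sqrt{\frac\gamma{in}}\leq2\sqrt\gamma .
\]
This event is independent of $t_n$. So the expected number of $n\in(N,N')$ which satisfy the first condition in (\ref{hit}) but not the second is at most $\sum_{N<n<N'}\gamma/n=O(\gamma^{1/4})$. This proves the existence of $n_1$. Exchanging $u$ and $v$ gives $n_2$.
\end{proof}

By dominated convergence and Fubini's theorem, we can fix $\gamma<1$ and a realization of the $e_n$ such that the conclusion of Lemma \ref{comb_lemma} holds for all $E\in(-1,1)$ outside a set of measure $2^{-k}$. Set $N_{k+1}=N'$ and continue. The resulting coefficients are bounded. By the Borel--Cantelli lemma, there is a Borel set $A\subseteq(-1,1)\setminus\{e_n\}$ with $\lambda(A)=2$, on which
\[
\limsup_{L\to\infty}\frac{\|u\|_{B_L}}{\|v\|_{B_L}}=\limsup_{L\to\infty}\frac{\|v\|_{B_L}}{\|u\|_{B_L}}=\infty .
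\]
Let $E\in A$. If $\alpha\neq0$, then $\limsup_L\|\alpha u+\beta v\|_{B_L}/\|v\|_{B_L}=\infty$, so $\alpha u+\beta v$ is not subordinate. Comparison with $u$ shows that $v$ is not subordinate either. Thus no subordinate solution exists.

Deleting the edges $N_k\sim N_k+1$ is a trace class perturbation, and it leaves a direct sum of finite matrices. As in \cite{SS}, the Kato--Rosenblum theorem shows that $J$ has no absolutely continuous spectrum, for any $b$. Finally, let $\mu^b$ be the spectral measure of $\delta_1$ for the parameter $b$. The spectral averaging formula \cite[Chapter 11]{Sim} states that $\int_\R\mu^b(A)\,db=\lambda(A)$. Hence $\mu^b(A)>0$ for some $b$. This proves the second part of Theorem \ref{ex_thm}. \qed

\end{document}
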